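\documentclass{article}
\title{One-sided smoothness criteria for the Navier-Stokes equations along the stream lines, and the exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\maketitle

{\small\noindent{\bf Abstract:} Let $u$ be a Leray-Hopf solution of the Navier-Stokes equations on $\R^3$, and let $F=\Div(u/|u|)$. We prove that $u$ is smooth if $u\cdot\nabla F\le A|u|^{4/3}\log(e+|u|)\,|F|$ wherever $|u|$ and $|F|$ are both large. Chan required a two-sided bound everywhere, with an exponent below $\frac13$. Chan and Yoneda reached the exponent $1$ under an additional integrability hypothesis, which we remove. Our result is a case of a general criterion of Osgood type, which also contains a criterion of Vasseur. The proof uses only Scheffer's Navier-Stokes inequality. For that inequality we construct singular solutions showing that the exponent $\frac43$, and the Osgood condition in the general criterion, are optimal.}

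\vskip0.2cm\noindent{\bf keywords:} Navier-Stokes, regularity criterion, stream lines, Navier-Stokes inequality

\section{Introduction}

We study the velocity $u$ of a viscous incompressible fluid filling $\R^3$. It solves
\begin{equation}\label{NS}
\partial_tu-\triangle u+u\cdot\nabla u+\nabla P=0,\qquad \Div u=0,
\end{equation}
where the pressure is given through the Riesz transforms by $P=\sum R_iR_j(u_iu_j)$. Every divergence free datum in $L^2$ has a global weak solution, by Leray \cite{Leray} and Hopf \cite{Hopf}. The Prodi-Serrin criterion says that such a solution is smooth if it lies in $L^p(0,T;L^q)$ with $\frac2p+\frac3q\le1$ and $q>3$ (see \cite{RRS}). The case $q=3$ is due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Constantin and Fefferman \cite{CF} found a geometric criterion, on the direction of the vorticity. Vasseur \cite{Vasseur} turned to the direction of the velocity, through the quantity
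\[
F=\Div\frac{u}{|u|}=-\frac{u\cdot\nabla|u|}{|u|^2},
\]
which we set equal to $0$ where $u=0$. Thus $-F$ is the derivative of $\log|u|$ with respect to arclength along a stream line. He proved smoothness when $F\in L^p(0,T;L^q)$ with $\frac2p+\frac3q\le\frac12$. Other criteria on first derivatives along stream lines appear in \cite{TY,GKS}.

Chan \cite{Chan} introduced a condition on the second derivative,
\begin{equation}\label{chan}
|u\cdot\nabla F|\le A|u|^\gamma|F| .
\end{equation}
Using De Giorgi's method, he showed that a suitable weak solution is smooth if \eqref{chan} holds everywhere with $0<\gamma<\frac13$. The strongest later result known to us is that of Chan and Yoneda \cite{CY}. They take $\gamma=1$ and impose \eqref{chan} only where $|F|\ge L$, inside a ball outside which $u$ is bounded. In exchange they assume $u\in L^\infty(0,T;L^{\alpha,\infty})$ for some $\alpha$ with $\frac34(\sqrt{17}-1)<\alpha<3$. They explain that their original aim was to do without this assumption.

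We remove it, reach $\gamma=\frac43$ with a logarithm to spare, and need only an upper bound on $u\cdot\nabla F$. Call a smooth function $\Lambda:[0,\infty)\to[1,\infty)$ \emph{admissible} if $0\le s\Lambda'(s)\le\frac14\Lambda(s)$.

\begin{thm}\label{goal}
Let $u$ be a Leray-Hopf solution on $(0,T]\times\R^3$. Let $\Lambda$ be admissible, with
\begin{equation}\label{osgood}
\int_1^\infty\frac{ds}{s\Lambda(s)}=\infty .
\end{equation}
Let $M>0$ and $0\le b\in L^4(0,T;L^2)$, and put $B=|u|^{4/3}\Lambda(|u|)+b$. Suppose that for almost every $t$ we can write $F=F_1+F_2$ on $\{x:|u(t,x)|>M\}$, where $F_2$ is locally Lipschitz in $x$ and, almost everywhere on this set,
\begin{equation}\label{hyp}
|u||F_1|\le B,\qquad u\cdot\nabla F_2\le B|F_2|+\frac{B^2}{|u|}.
\end{equation}
Then $u$ is smooth on $(0,T]\times\R^3$.
\end{thm}

\begin{cor}\label{cor}
Let $A,L,M$ be positive constants, and let $0\le g\in L^p(0,T;L^q)$ with $\frac2p+\frac3q\le\frac12$. A Leray-Hopf solution is smooth on $(0,T]\times\R^3$ if one of the following holds almost everywhere on $\{|u|>M\}$.
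\begin{itemize}
\item[(a)] $u\cdot\nabla F\le A|u|^{4/3}\log(e+|u|)\,|F|$ wherever $|F|>L$.
\item[(b)] $|F|\le A|u|^{1/3}\log(e+|u|)+g$.
\item[(c)] $u\cdot\nabla F\le A|u|^{5/3}\log^2(e+|u|)+|u|g^2$.
\end{itemize}
\end{cor}

To deduce this, assume $M\ge1$ and take $\Lambda(s)=(1+A+L)\log(e^4+s)$ and $b=|u|g$. The energy inequality gives $u\in L^{2q/3}(0,T;L^{2q/(q-2)})$, so $b\in L^4(0,T;L^2)$. In case (b) take $F_2=0$, and in case (c) take $F_1=0$. In case (a) take $F_1=\max\{-L,\min\{F,L\}\}$. Then $L|u|\le B$, and $\nabla F_2={\bf 1}_{\{|F|>L\}}\nabla F$ almost everywhere, so $u\cdot\nabla F_2\le B(|F_2|+L)$. This gives \eqref{hyp}.

Part (a) contains the criteria of \cite{Chan} and \cite{CY}, and part (b) contains that of \cite{Vasseur}.

Our a priori estimate uses the equation only through the \emph{Navier-Stokes inequality}
\begin{equation}\label{NSI}
u\cdot(\partial_tu-\triangle u+u\cdot\nabla u+\nabla P)\le0,\quad \Div u=0,\quad P=\sum R_iR_j(u_iu_j),
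\end{equation}
which is the pointwise form of the local energy inequality. We call a solution of \eqref{NSI} \emph{regular} on $[t_0,t_1)$ if it belongs to $C^1([t_0,t_1);H^k)$ for every $k$. In this class the estimate is sharp.

\begin{thm}\label{sharp}
Let $\Lambda$ be admissible, and suppose that \eqref{osgood} fails. Then \eqref{NSI} has a smooth regular solution on a finite interval $[0,T)$ such that
\[
|F|\le|u|^{1/3}\Lambda(|u|),\qquad \inf_{t<T}\|u(t)\|_{L^2}>0,
\]
and the support of $u(t)$ shrinks to the origin as $t\to T$. In particular $\|u(t)\|_{L^3}\to\infty$. For $\Lambda(s)=\log^2(e^8+s)$ this solution has two further properties.
\begin{itemize}
\item[(a)] For every $\gamma>\frac43$ there is an $A$ such that \eqref{chan} holds wherever $|F|\ge1$.
\item[(b)] $F\in L^p(0,T;L^q)$ whenever $\frac2p+\frac3q>\frac12$.
\end{itemize}
\end{thm}

So for \eqref{NSI}, condition \eqref{chan} on $\{|F|\ge1\}$ keeps the $L^3$ norm bounded exactly when $\gamma\le\frac43$, and Vasseur's exponent $\frac12$ is optimal too. Theorem \ref{sharp} concerns the inequality only. We do not know the best exponents for the equation \eqref{NS}.

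The first singular solution of \eqref{NSI} is due to Scheffer \cite{Scheffer}; see O\.za\'nski \cite{Oz} for an exposition. It jumps at a sequence of times, its $L^3$ norm stays bounded, and its energy tends to zero. We borrow from it the axisymmetric ansatz, the use of time oscillations to exploit the pressure of a distant field, and the favourable sign of the viscous term near the edge of the support. The new ingredient is Lemma \ref{span}, which lets us move the energy to small scales while $F$ stays small.

Our last result shows that the bound on $u\cdot\nabla F$ is needed only on very small sets.

\begin{thm}\label{thin}
Let $u$ be a Leray-Hopf solution on $(0,T]\times\R^3$, and let $M>0$. Each of the following implies that $u$ is smooth on $(0,T]\times\R^3$.
\begin{itemize}
\item[(a)] For some $\gamma<\frac43$, $A>0$ and nonempty open interval $I$, we have $u\cdot\nabla F\le A|u|^\gamma$ almost everywhere on $\{|u|>M,\ F\in I\}$.
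\item[(b)] For almost every $t$ with $\|u(t)\|_{L^\infty}>M$, there are a maximum point $x_t$ of $|u(t,\cdot)|$ and a finite constant $A_t$ such that $u\cdot\nabla F\le A_tF$ at those points of the forward stream line from $x_t$ where $|u|>M$ and $F>0$.
\end{itemize}
In case (b), $\max\{M,\|u(t)\|_{L^\infty}\}$ is nonincreasing.
\end{thm}

Nothing is assumed about the dependence of $A_t$ on $t$. Hence part (b) extends the theorem of \cite{Chan} to every real $\gamma$. This is compatible with Theorem \ref{sharp} because \eqref{chan} is very rigid when imposed near $F=0$. We show at the end of the paper that, imposed everywhere, it forces $F\equiv0$. The hypothesis of Theorem \ref{goal} has no such rigidity, since every bounded solution satisfies it.

Let us specify what we use about weak solutions (see \cite[Chapters 6--8]{RRS}). A Leray-Hopf solution lies in $L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$ and satisfies the energy inequality from almost every initial time, as suitable weak solutions do. For almost every $t$, $u(t)$ lies in every $H^k$, so our hypotheses make sense. For almost every $s$, the maximal strong solution with datum $u(s)$ belongs to $C^\infty((s,T_*);H^k)$ for all $k$ and coincides with $u$ while both are defined. If $T_*<\infty$, it lies in no Prodi-Serrin class near $T_*$. Theorem \ref{goal} therefore reduces to the following estimate.

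\begin{prop}\label{bounded}
Let $u$ be a regular solution of \eqref{NSI} on a finite interval $[t_0,t_1)$, and assume \eqref{osgood} and \eqref{hyp} there. Then $u\in L^\infty(t_0,t_1;L^3)\cap L^3(t_0,t_1;L^9)$.
\end{prop}

Indeed, if $T_*\le T$, the proposition with $s<t_0<t_1=T_*$ places $u$ in a Prodi-Serrin class near $T_*$. So $T_*>T$. Since $s$ can be arbitrarily small, Theorem \ref{goal} follows.

\section{Basic setting of the paper}

We estimate a single weighted energy, whose weight is adapted to $\Lambda$ and to the size of the data. Orlicz norms were used for logarithmic improvements of regularity criteria by Montgomery-Smith \cite{MS}. Adapting the functional to the data by means of a divergent integral is in the spirit of the moduli of continuity in \cite{DKSV}.

Let $u$ be as in Proposition \ref{bounded}. Fix $M_0>\max\{M,\|u(t_0)\|_{L^\infty}\}$, and let $K>0$ be a parameter. We use the following notation.
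\begin{itemize}
\item $\rho=|u|$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$.
\item $w(s)=1$ and $\sigma(s)=0$ for $0\le s\le M_0$. For $s>M_0$, $w$ is the solution of
\begin{equation}\label{ode}
sw'=\sigma w,\qquad \sigma=\min\Big\{1,\frac{Kw^{2/3}}{\Lambda(s)}\Big\},\qquad w(M_0)=1 .
\end{equation}
It is unique and global, since $\sigma w$ is locally Lipschitz in $w\ge1$ and at most $w$.
\item $G(s)=\int_0^s\lambda w(\lambda)\,d\lambda$ and $f=\rho\,w(\rho)^{1/2}$.
\item $X(t)=\int G(\rho)\,dx$ and $D(t)=\int w(\rho)|\nabla u|^2dx$.
\end{itemize}
Since $0\le\sigma\le1$, the function $w$ is nondecreasing and $w(s)/s$ is nonincreasing. Hence $G(s)\ge\frac13s^2w(s)$. Also $\nabla f=(1+\frac\sigma2)w^{1/2}\nabla\rho$. Therefore
\begin{equation}\label{fX}
\|f\|_2^2\le3X,\qquad\|\nabla f\|_2^2\le\tfrac94D .
\end{equation}

\begin{prop}\label{index}
There is an absolute constant $C_0$ such that, for every $K>0$ and almost every $t\in(t_0,t_1)$,
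\[
X'+\tfrac34D\le C_0KX^{2/3}D+C_0\|b\|_2^4X .
\]
\end{prop}

The first term on the right can be absorbed when $K$ is small. But a small $K$ keeps $w$ close to $1$ over a long range, where $X$ says little more than the energy does. Condition \eqref{osgood} ensures that $X$ controls the $L^3$ norm nevertheless.

\begin{lem}\label{weight}
If \eqref{osgood} holds, then for every $K>0$ there is $c>0$ such that $w(s)\ge cs$ for all $s$.
\end{lem}

\begin{proof}
Suppose that $\sigma<1$ on $(M_0,\infty)$. Then $(w^{-2/3})'=-\frac{2K}{3s\Lambda(s)}$ there, and \eqref{osgood} would make $w^{-2/3}$ negative. So $\sigma(s_1)=1$ for some $s_1>M_0$. Since $s^{2/3}/\Lambda(s)$ is increasing, the function $w(s_1)s/s_1$ solves \eqref{ode} for $s\ge s_1$, and hence equals $w$ there. Take $c=1/s_1$.
\end{proof}

We now derive Proposition \ref{bounded} from Proposition \ref{index}. By the choice of $M_0$, we have $X(t_0)=\frac12\|u(t_0)\|_2^2$ for every $K$. Put
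\[
X_*=\tfrac12\|u(t_0)\|_2^2\exp\Big(C_0\int_{t_0}^{t_1}\|b\|_2^4\,dt\Big),
\]
and choose $K$ so that $C_0K(X_*+1)^{2/3}\le\frac14$. As long as $X\le X_*+1$, we have $X'+\frac12D\le C_0\|b\|_2^4X$, and so $X\le X_*$. By continuity, $X\le X_*$ on all of $[t_0,t_1)$, and then $\int_{t_0}^{t_1}D\,dt<\infty$. By \eqref{fX} and Sobolev's inequality, $f\in L^\infty(L^2)\cap L^2(L^6)$. Lemma \ref{weight} gives $f^2\ge c|u|^3$, and Proposition \ref{bounded} follows.

Section 3 contains two lemmas, and Section 4 proves Proposition \ref{index} in three steps. Theorems \ref{sharp} and \ref{thin} are proved in Sections 5 and 6.

\section{Preliminaries for the proof of Proposition 2.1}

In this section the time is fixed. The first lemma is the Marcinkiewicz interpolation argument. We write it out because the constant must not depend on $w$.

\begin{lem}\label{pressure}
We have $\|w(\rho)P\|_2\le C\|f\|_4^2$, with an absolute constant $C$.
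\end{lem}

\begin{proof}
Let $\Psi(\lambda)=\lambda^2w(\sqrt\lambda)^2$. Then $\Psi/\lambda^2$ is nondecreasing and $\Psi/\lambda^3$ is nonincreasing. Hence $0\le\Psi'\le3\Psi/\lambda$ and, for $a>0$,
\[
\int_0^a\frac{\Psi(\lambda)}{\lambda^2}d\lambda\le\frac{\Psi(a)}a,\qquad
\int_a^\infty\frac{\Psi(\lambda)}{\lambda^5}d\lambda\le\frac{\Psi(a)}{a^4}.
\]
The operators $R_iR_j$ are of weak type $(1,1)$ and bounded on $L^4$. Splitting $u\otimes u$ at height $\lambda$ gives
\[
|\{|P|>\lambda\}|\le\frac C\lambda\int_{\{\rho^2>\lambda\}}\rho^2+\frac C{\lambda^4}\int_{\{\rho^2\le\lambda\}}\rho^8 .
\]
We multiply by $\Psi'(\lambda)$ and integrate in $\lambda$, and obtain $\int\Psi(|P|)\le C\int\Psi(\rho^2)$. Considering the cases $|P|\le\rho^2$ and $|P|>\rho^2$, we see that $w(\rho)^2P^2\le\Psi(\rho^2)+\Psi(|P|)$. Since $\Psi(\rho^2)=f^4$, the lemma follows.
\end{proof}

The second lemma is the integration by parts along stream lines that underlies Step five of \cite{Chan}.

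\begin{lem}\label{parts}
Let $M_0>M>0$. Let $W$ be continuous, piecewise $C^1$ and zero on $[0,M_0]$, and let $\psi$ be locally Lipschitz on $\{\rho>M\}$. Then
\[
\int W'(\rho)\rho^2F\psi\,dx=\int W(\rho)\,u\cdot\nabla\psi\,dx .
\]
\end{lem}

\begin{proof}
Since $u$ tends to $0$ at infinity, $\{\rho\ge M_0\}$ is a compact subset of $\{\rho>M\}$. So $W(\rho)\psi u$ is Lipschitz with compact support, and its divergence has integral zero. Now use $\Div u=0$ and $u\cdot\nabla\rho=-\rho^2F$.
\end{proof}

\section{Proof of Proposition 2.1}

Here $w$ and $\sigma$ are evaluated at $\rho$, and all constants $C$ are absolute.

\vskip0.2cm\noindent{\bf Step one}

We multiply \eqref{NSI} by $w$ and integrate. The transport term is $\int u\cdot\nabla G(\rho)=0$. The viscous and pressure terms are
\[
-\int wu\cdot\triangle u=D+\int\rho w'|\nabla\rho|^2\ge D,\qquad
\int wu\cdot\nabla P=\int Pw'\rho^2F .
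\]
Since $\rho w'=\sigma w$, Lemma \ref{pressure} gives
\begin{equation}\label{energy}
X'+D\le\|wP\|_2\|\sigma\rho F\|_2\le C\|f\|_4^2\,\|\sigma\rho F\|_2 .
\end{equation}

\noindent{\bf Step two}

We claim that \eqref{hyp} implies
\begin{equation}\label{key}
\|\sigma\rho F\|_2\le5\|\sigma B\|_2 .
\end{equation}
The functions $w$ and $s^{1/4}/\Lambda(s)$ are nondecreasing, so $s^{1/4}\sigma(s)$ is nondecreasing. Hence
\[
W(s):=\int_0^s\sigma(\lambda)^2d\lambda\le s^{1/2}\sigma(s)^2\int_0^s\lambda^{-1/2}d\lambda=2s\sigma(s)^2 .
\]
Put $Y=\|\sigma\rho F_2\|_2$ and $Y_0=\|\sigma B\|_2$. Both are finite for almost every $t$, because $\sigma$ vanishes outside the compact set $\{\rho\ge M_0\}$. Lemma \ref{parts} with $\psi=F_2$ gives
\[
\begin{split}
Y^2&=\int W(\rho)\,u\cdot\nabla F_2-\int\sigma^2\rho^2F_1F_2\\
&\le\int2\sigma^2\big(B\rho|F_2|+B^2\big)+\int\sigma^2B\rho|F_2|\ \le\ 3Y_0Y+2Y_0^2 .
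\end{split}
\]
Only the upper bound on $u\cdot\nabla F_2$ was needed, since $W\ge0$. It follows that $Y\le4Y_0$. As $\|\sigma\rho F_1\|_2\le Y_0$, this proves \eqref{key}.

\vskip0.2cm\noindent{\bf Step three}

By \eqref{ode}, $\sigma B\le K\rho^{4/3}w^{2/3}+b=Kf^{4/3}+b$. The Gagliardo-Nirenberg inequality and \eqref{fX} give
\[
\|f\|_4^2\le CX^{1/4}D^{3/4},\qquad\|f^{4/3}\|_2=\|f\|_{8/3}^{4/3}\le CX^{5/12}D^{1/4}.
\]
So \eqref{energy} and \eqref{key} yield
\[
X'+D\le CKX^{2/3}D+C\|b\|_2X^{1/4}D^{3/4}.
\]
The last term is at most $\frac14D+C\|b\|_2^4X$. This proves Proposition \ref{index}, and with it Theorem \ref{goal}.

\section{Proof of Theorem \ref{sharp}}

The solution is a swirling ring which shrinks to a point. A pure swirl has $F=0$. In the core of the ring the speed is constant, so we can stir the fluid there without changing $F$. The stirring creates a pressure. This pressure does work on a small circulation which oscillates in step with it, and so moves the energy inward.

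\vskip0.2cm\noindent{\bf Step one: the ansatz}

We use cylindrical coordinates $(r,\theta,z)$. A \emph{meridional field} is a smooth axisymmetric divergence free field with no $e_\theta$ component and with compact support off the axis. If $\psi$ is smooth and axisymmetric with compact support off the axis, then $\nabla\psi\times\nabla\theta$ is such a field. Given a meridional field $V$ and an axisymmetric function $\Theta\ge|V|$, put
\[
u[\Theta,V]=V+S,\qquad S=(\Theta^2-|V|^2)^{1/2}e_\theta .
\]
Below, $\Theta$ is smooth with compact support off the axis, and $\Theta>|V|$ on the support of $V$. Then $u=u[\Theta,V]$ is smooth and divergence free, and $|u|=\Theta$. On axisymmetric scalars, $u\cdot\nabla$ equals $V\cdot\nabla$. In particular $F=V\cdot\nabla(1/\Theta)$.

Write $\mathcal P[N]=\sum R_iR_jN_{ij}$. The field $S\cdot\nabla V$ is axisymmetric and parallel to $e_\theta$, so $\sum\partial_i\partial_j(V_iS_j)=\Div(S\cdot\nabla V)=0$. The pressure of $u[\Theta,V]$ is therefore
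\begin{equation}\label{split}
\mathcal P[\Theta^2e_\theta\otimes e_\theta]+\Pi[V],\qquad
\Pi[V]:=\mathcal P[V\otimes V-|V|^2e_\theta\otimes e_\theta].
\end{equation}
Both terms are axisymmetric. The map $\Pi$ is quadratic, and it is additive on fields with disjoint supports.

Let $d=1-(r-2)^2-z^2$, and let $\Omega$ be the solid torus $\{d>0\}$. Let $\omega$ be the polar angle of $(r-2,z)$. Call a bounded $C^1$ function $g$ \emph{flat} if $|\nabla g|\le C_\eta|g|^{1-\eta}$ for every $\eta\in(0,1)$. Products of flat functions are flat, and so are smooth functions without zeros on a compact set.

Fix a smooth nondecreasing $\phi_0$ which equals $0$ for $s\le0$, equals $e^{-1/s}$ for $0<s\le\frac14$, and equals $1$ for $s\ge\frac12$. We also require that $\phi_0'>0$ on $(0,\frac12)$ and that $\phi_0'(s)=e^{-1/(1/2-s)}$ just below $\frac12$. Then $\phi_0$ and $\phi_0'$ are flat. The speed profile is $\phi=\phi_0(d)$. Since $|\nabla d|^2=4(1-d)\ge3$ for $d\le\frac14$, we have
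\begin{equation}\label{edge}
\triangle\phi\ge(d^{-4}-C)\phi\quad\text{in }\Omega .
\end{equation}

\noindent{\bf Step two: pressures created in the core}

\begin{lem}\label{span}
There are finitely many meridional fields $a_j$, supported in $\{d>\frac34\}$ and with $|a_j|\le\frac14$, and smooth axisymmetric functions $\xi_j$ on $\overline\Omega$, such that
\begin{itemize}
\item[(i)] $a_j$ and $\xi_j$ have disjoint supports for each $j$;
\item[(ii)] $\sum_j\xi_j\,\nabla\theta\times\nabla\Pi[a_j]=y$ at every point $y\in\overline\Omega$;
\item[(iii)] $\partial_\omega\xi_j$ is flat on the shell $\{0\le d\le\frac12\}$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $y\in\overline\Omega$, and let $C_y$ be its orbit under rotation about the axis. Choose a nonempty axisymmetric open set $O\subset\{d>\frac34\}$ whose closure misses $C_y$. We claim that the vectors $\nabla\Pi[a](y)$, for meridional fields $a$ supported in $O$, span the meridian plane at $y$.

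Let $e$ be a vector of that plane orthogonal to all of them. Let $H(x)$ be the average of $e\cdot\nabla_y(4\pi|y-x|)^{-1}$ over the rotations of $x$ about the axis. Then $H$ is axisymmetric, harmonic off $C_y$, and tends to $0$ at infinity. For all $a$ as above,
\[
0=e\cdot\nabla\Pi[a](y)=\int Q(a)\,dx,\qquad Q(a)=\nabla^2H(a,a)-|a|^2\nabla^2H(e_\theta,e_\theta).
\]
Take $a=k^{-1}\nabla\big(\varphi\sin(k\nu_1r+k\nu_2z)\big)\times\nabla\theta$, with $\varphi\in C_c^\infty(O)$ axisymmetric, and let $k\to\infty$. With $\nu=\nu_1e_r+\nu_2e_z$ we get $\int\varphi^2r^{-2}Q(\nu\times e_\theta)\,dx=0$. As $\varphi,\nu_1,\nu_2$ are arbitrary, $Q$ vanishes on the meridian plane at each point of $O$. By axisymmetry $\nabla^2H(e_\theta,\nu)=0$. So on $O$ the matrix $\nabla^2H$ is a multiple of the identity, and it is zero because $H$ is harmonic. By analyticity, $H$ is affine on the connected set $\R^3\setminus C_y$, and hence $H=0$. For $x$ on the axis this says $e\cdot(y-x)=0$. These vectors $y-x$ span the meridian plane, so $e=0$. The claim is proved.

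Thus there are two fields $a$ for which the vectors $\nabla\theta\times\nabla\Pi[a]$ form a basis of the meridian plane throughout an axisymmetric neighbourhood of $C_y$. We may scale them so that $|a|\le\frac14$, and shrink the neighbourhood so that it misses their supports. Expand the position vector in this basis, and use a finite axisymmetric partition of unity on $\overline\Omega$. This gives (i) and (ii).

If the partition is fine enough, the support of $\xi_j$ meets the shell only within a sector $|\omega-\omega_j|\le\frac\pi4$. Let $g$ be a periodic primitive of the flat function $\operatorname{sgn}(\cos\omega)e^{-1/\cos^2\omega}$. Let $g_j$ be $g(\omega-\omega_j)$ times a smooth function of $d$ which equals $1$ for $d\le\frac12$ and $0$ for $d\ge\frac23$. Replace the pair $(a_j,\xi_j)$ by the two pairs $(a_j,\xi_j+kg_j)$ and $(a_j,-kg_j)$. This preserves (i) and (ii). For large $k$, on the shell, the $\omega$-derivative of each new function is $g'(\omega-\omega_j)$ times a smooth function without zeros. This gives (iii).
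\end{proof}

\noindent{\bf Step three: the oscillating profile}

For $\delta>0$ define, as functions of $y$,
\[
\zeta=\phi_0(d/\delta-1),\qquad\psi_j=-\tfrac12\zeta\phi^2\xi_j,\qquad v_j=\nabla\psi_j\times\nabla\theta .
\]
The constants in this step do not depend on $\delta$. In $\Omega$ we have $|\nabla^k\zeta|\le C_kd^{-k}$, so
\begin{equation}\label{vj}
|v_j|\le C\phi^2d^{-2},\qquad|\nabla v_j|\le C\phi^2d^{-4}.
\end{equation}
Since $\zeta=1$ for $d\ge2\delta$, we also have
\begin{equation}\label{cut}
\big|\Div\big((1-\zeta)\tfrac12\phi^2y\big)\big|\le C\phi^2d^{-2}{\bf 1}_{\{d\le2\delta\}}\le C_1\delta^2d^{-4}\phi^2 .
\end{equation}
Next, $v_j\cdot\nabla\Pi[a_j]=\Div(\psi_j\nabla\theta\times\nabla\Pi[a_j])$. So Lemma \ref{span}(ii) gives
\begin{equation}\label{work}
\sum_jv_j\cdot\nabla\Pi[a_j]=-\Div\big(\tfrac12\zeta\phi^2y\big).
\end{equation}
A direct computation gives
\[
\Gamma_j:=v_j\cdot\nabla(1/\phi)=\pm r^{-1}\zeta\,\phi_0'(d)\,\partial_\omega\xi_j ,
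\]
and this vanishes for $d\ge\frac12$. We have $|\nabla\zeta|\phi_0'\le C_\eta\zeta^{1-\eta}d^{-1}\phi_0'\le C_\eta(\zeta\phi_0')^{1-\eta}$. Together with Lemma \ref{span}(iii), this shows that
\begin{equation}\label{Gamma}
|\Gamma_j|\le C\phi d^{-2},\qquad|\nabla\Gamma_j|\le C_\eta|\Gamma_j|^{1-\eta}.
\end{equation}

Now choose translates $\alpha_{j1},\dots,\alpha_{j4}$ of one smooth bump function on $\R/\mathbb Z$ with values in $[0,1]$, so that all the $\alpha_{ji}$ have disjoint supports. Put
\[
\alpha_j=\alpha_{j1}-\alpha_{j2},\qquad\beta_j=c\,(\alpha_{j1}+\alpha_{j2}-\alpha_{j3}-\alpha_{j4}).
\]
Write $\langle\cdot\rangle$ for the mean over $\tau\in\R/\mathbb Z$. For a suitable $c>0$,
\begin{equation}\label{moments}
\langle\alpha_j\rangle=\langle\beta_j\rangle=\langle\alpha_j^3\rangle=\langle\beta_j^3\rangle=\langle\alpha_j\beta_j^2\rangle=0,\qquad\langle\alpha_j^2\beta_j\rangle=1 .
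\end{equation}
Define
\[
\mathcal V=\sum_j\big(\alpha_j(\tau)a_j+\varepsilon\beta_j(\tau)v_j\big).
\]
For each $\tau$, at most one $j$ contributes. By \eqref{vj} there is $\varepsilon_0>0$ such that $|\mathcal V/\phi|\le\frac12$ and $|\nabla(\mathcal V/\phi)|\le C$ in $\Omega$ for $0<\varepsilon\le\varepsilon_0$. Then $u[\phi,\mathcal V]=\phi n$ in $\Omega$, where $|n|=1$ and $|\nabla n|\le C$. By \eqref{edge}, there is $C_2>0$, independent of $\varepsilon,\delta,\tau$, with
\begin{equation}\label{visc}
\phi n\cdot\triangle(\phi n)=\phi\triangle\phi-\phi^2|\nabla n|^2\ge(d^{-4}+1-C_2)\phi^2 .
\end{equation}

\noindent{\bf Step four: the shrinking ring}

Let $c_0>0$ be a small constant, fixed below, and put $\kappa(\ell)=c_0\Lambda(\ell^{-3/2})$. Let $\ell(t)$ solve $\ell\ell'=-\kappa(\ell)$ with $\ell(0)=\ell_0\le1$. Since $\kappa\ge c_0$, it decreases to $0$ at a finite time $T$. Define
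\[
E=\exp\Big(2C_2\int_0^\ell\frac{d\lambda}{\lambda\kappa(\lambda)}\Big),\quad
U=E^{1/2}\ell^{-3/2},\quad\varepsilon=\frac{\kappa}{U\ell},\quad\delta=(C_1\kappa)^{-1/2}.
\]
The integral converges precisely because \eqref{osgood} fails. Thus $1\le E\le E(0)$ and $E'/E=-2C_2\ell^{-2}$. Since $\Lambda(s)\le\Lambda(1)s^{1/4}$ for $s\ge1$, we have $\varepsilon\le c_0\Lambda(1)\ell^{1/8}$. We take $\ell_0$ so small that $\varepsilon\le\varepsilon_0$.

With $y=x/\ell(t)$, define the following functions of $(t,x,\tau)$:
\[
\bar\Theta=U\phi(y),\quad V=U\mathcal V(y),\quad\bar u=u[\bar\Theta,V],\quad N=V\cdot\nabla\big(\tfrac12\bar\Theta^2+\bar P\big).
\]
Here $\bar P$ is the pressure of $\bar u$. By Lemma \ref{span}(i),
\[
\Pi[\mathcal V]=\sum_j\big(\alpha_j^2\Pi[a_j]+\varepsilon^2\beta_j^2\Pi[v_j]\big).
\]
Hence \eqref{split}, \eqref{moments} and \eqref{work} give
\[
\langle N\rangle=\frac{\varepsilon U^3}\ell\sum_jv_j\cdot\nabla_y\Pi[a_j]=-\frac{U^2}{\ell^2}\,\kappa\Div_y\big(\tfrac12\zeta\phi^2y\big).
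\]
Differentiating $\bar\Theta^2=E\ell^{-3}\phi(x/\ell)^2$, we find
\[
\partial_t\tfrac12\bar\Theta^2=\frac{U^2}{\ell^2}\Big(\kappa\Div_y\big(\tfrac12\phi^2y\big)-C_2\phi^2\Big).
\]
We add these identities and use \eqref{cut}, \eqref{visc} and the choice of $\delta$. For all $(t,x,\tau)$ we get
\begin{equation}\label{avg}
\partial_t\tfrac12\bar\Theta^2+\langle N\rangle-\bar u\cdot\triangle\bar u\le-\ell^{-2}\bar\Theta^2 .
\end{equation}

Next we estimate $\bar F=\Div(\bar u/|\bar u|)$. Near the support of $a_j$ we have $\phi=1$ and $\Gamma_j=0$. So, with $j$ the index that contributes,
\[
\bar F=\frac\varepsilon\ell\beta_j\Gamma_j,\qquad
\bar u\cdot\nabla\bar F=U\Big(\frac\varepsilon\ell\Big)^2\beta_j^2\,v_j\cdot\nabla_y\Gamma_j .
\]
Put $\mu(s)=s^{1/3}\Lambda(s)$. Then $\varepsilon/\ell=\kappa U^{1/3}E^{-2/3}\le c_0\mu(U)$. Admissibility gives $\mu(\lambda s)\ge\lambda^{7/12}\mu(s)$ for $0\le\lambda\le1$, and in particular $\mu(\bar\Theta)\ge\phi^{7/12}\mu(U)$. Any positive power of $\phi$ times $d^{-2}$ is bounded. So by \eqref{Gamma} we can fix $c_0$ such that
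\begin{equation}\label{F1}
|\bar F|\le\tfrac14\mu(\bar\Theta).
\end{equation}
For $0<\eta\le\frac12$ we have $1+\frac7{12}(1+\eta)<2$, so \eqref{vj} and \eqref{Gamma} also give
\begin{equation}\label{F2}
|\bar u\cdot\nabla\bar F|\le C_\eta U\mu(U)^{1+\eta}\phi^2d^{-2}|\bar F|^{1-\eta}\le C_\eta\bar\Theta\,\mu(\bar\Theta)^{1+\eta}|\bar F|^{1-\eta}.
\end{equation}

\noindent{\bf Step five: removing the average}

Let $\chi(t,x,\tau)=\int_0^\tau(\langle N\rangle-N)\,d\tau'$. This function is smooth and periodic in $\tau$. Like $V$, it vanishes outside
\[
\mathcal K=\{(t,x):\ d(x/\ell(t))\ge\min\{\delta(t),\tfrac12\}\}.
\]
For each $t'<T$, the set $\mathcal K\cap\{t\le t'\}$ is compact and $\bar\Theta>0$ on it. For a smooth $h(t)>0$, to be chosen, we set
\[
\tau=\int_0^t\frac{dt'}{h(t')},\qquad\Theta^2=\bar\Theta^2+2h\chi,\qquad u=u[\Theta,V].
\]
The fast part of the time derivative of $h\chi$ is $\langle N\rangle-N$. So by \eqref{split},
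\[
u\cdot(\partial_tu-\triangle u+u\cdot\nabla u+\nabla P)=\partial_t\tfrac12\bar\Theta^2+\langle N\rangle-\bar u\cdot\triangle\bar u+\mathcal R,
\]
where, with $\partial_t\chi$ taken at fixed $\tau$,
\[
\mathcal R=h'\chi+h\,\partial_t\chi+hV\cdot\nabla\big(\chi+2\mathcal P[\chi e_\theta\otimes e_\theta]\big)-(u\cdot\triangle u-\bar u\cdot\triangle\bar u).
\]
We want $h$ to be such that, on $\mathcal K$,
\begin{equation}\label{small}
\begin{gathered}
\tfrac34\bar\Theta\le\Theta\le2\bar\Theta,\qquad|\mathcal R|\le\ell^{-2}\bar\Theta^2,\\
|F-\bar F|\le\min\{\tfrac12,\tfrac14\mu(\bar\Theta)\},\qquad|u\cdot\nabla F-\bar u\cdot\nabla\bar F|\le1 .
\end{gathered}
\end{equation}
Regard $\tau,h,h'$ as independent variables. The quantities $\Theta-\bar\Theta$, $\mathcal R$, $F-\bar F$ and $u\cdot\nabla F-\bar u\cdot\nabla\bar F$ vanish outside $\mathcal K$. On $\mathcal K$ they are continuous in $(t,x,\tau,h,h')$ near $h=0$, periodic in $\tau$, and zero for $h=h'=0$. By compactness there is a positive nonincreasing function $h_0$ on $[0,T)$ such that \eqref{small} holds whenever $h+|h'|\le h_0(t)$. Decreasing $h_0$, we may take it smooth. Then $h(t)=(1+T)^{-1}\int_t^Th_0$ meets this requirement.

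With this choice $u$ is smooth, and it solves \eqref{NSI} by \eqref{avg} and \eqref{small}. It is supported in $\{|x|\le3\ell(t)\}$, and $\|u(t)\|_2\ge\frac34\|\phi\|_2$. By \eqref{F1} and \eqref{small}, $|F|\le\frac12\mu(\bar\Theta)\le\mu(\Theta)$. This proves the first part of the theorem.

Finally, let $\Lambda(s)=\log^2(e^8+s)$. Where $|F|\ge1$, we have $\frac12\le|\bar F|\le2|F|$, and \eqref{F1} bounds $\bar\Theta$ below by a positive constant. Given $\gamma>\frac43$, take $\eta<3\gamma-4$ in \eqref{F2}. At these points we get
\[
|u\cdot\nabla F|\le C\Theta^\gamma|F|+1\le A\Theta^\gamma|F| ,
\]
which is (a). For (b), note that $\|F(t)\|_q\le C\ell^{3/q-1/2}\Lambda(\ell^{-3/2})$ and $|dt|\le c_0^{-1}\ell\,|d\ell|$. Hence $\|F\|_q\in L^p(0,T)$ when $\frac2p+\frac3q>\frac12$.

\section{Proof of Theorem \ref{thin}}

As in the introduction, it suffices to bound a Prodi-Serrin norm of $u$ on a finite interval $[t_0,t_1)$ on which $u$ is regular.

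\vskip0.2cm\noindent{\bf Part (a)}

We may assume that $M\ge1$, that $1\le\gamma<\frac43$, and that $I$ is bounded. Choose $m>4$ so large that $k=m+\frac4{m-4}$ satisfies $k+\gamma\le m+\frac43$. In this part we put
\[
X=\int\rho^m,\qquad D=\int\rho^{m-2}|\nabla u|^2,\qquad J=\int\rho^{k+1}|F| .
\]
Let $\psi_0$ be the continuous function which is $-1$ to the left of $I$, affine on $I$, and $1$ to the right of $I$. Then $|F|\le F\psi_0(F)+C$, and $u\cdot\nabla\psi_0(F)\le C\rho^\gamma$ almost everywhere on $\{\rho>M\}$. Apply Lemma \ref{parts} with $\psi=\psi_0(F)$ and $W(s)=(s^k-(2M)^k)_+$. On $\{\rho\le2M\}$ use $\rho|F|\le|\nabla u|$ instead. This gives
\[
J\le C\int\rho^{m+4/3}+C\|u\|_2\|\nabla u\|_2 .
\]
By the H\"older and Gagliardo-Nirenberg inequalities,
\[
\int\rho^{m+4/3}\le\|\rho^{m/2}\|_{10/3}^2\|u\|_{10/3}^{4/3}\le CX^{2/5}D^{3/5}\|u\|_{10/3}^{4/3}.
\]
Our choice of $k$ gives $\rho^{m-1}|F|=(\rho^{k+1}|F|)^{1-4/m}(\rho^mF^2)^{2/m}$. Moreover $\int\rho^mF^2\le D$ and $\|P\|_{m/2}\le CX^{2/m}$. So, multiplying \eqref{NSI} by $\rho^{m-2}$, we obtain
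\[
\tfrac1mX'+D\le(m-2)\int|P|\rho^{m-1}|F|\le CX^{2/m}J^{1-4/m}D^{2/m}\le\tfrac12D+C(X+J).
\]
Combining these estimates with Young's inequality, we get
\[
X'\le C\big(1+\|u\|_{10/3}^{10/3}\big)X+C\|u\|_2\|\nabla u\|_2 .
\]
The coefficient and the last term are integrable in time, by the energy inequality. Hence $u\in L^\infty(t_0,t_1;L^m)$, which proves (a).

\vskip0.2cm\noindent{\bf Part (b)}

The function $e(t)=\frac12\|u(t)\|_\infty^2$ is locally Lipschitz on $[t_0,t_1)$. Fix a time $t$ at which $e$ is differentiable, $\|u(t)\|_\infty>M$, and the hypothesis holds. Let $x(s)$, $s\ge0$, solve $\dot x=u(t,x)$ with $x(0)=x_t$.

At a maximum point of the speed, $F=0$. As long as $\rho(x(s))>M$, we have $\frac d{ds}F_+\le A_tF_+$ almost everywhere along the curve, so $F_+=0$ by Gronwall's lemma. Then $\frac d{ds}\rho=-\rho^2F\ge0$. So the speed never drops, and every point $x(s)$ is a maximum point.

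For each $s$, the function $e-\frac12|u(\cdot,x(s))|^2$ is nonnegative and vanishes at $t$. Hence $e'(t)=(u\cdot\partial_tu)(t,x(s))$. At a maximum point we also have $u\cdot\nabla|u|^2=0$ and $u\cdot\triangle u\le0$. So \eqref{NSI} gives
\[
e'(t)\le-(u\cdot\nabla P)(t,x(s))=-\frac d{ds}P(t,x(s)).
\]
Integrating in $s$, we find $s\,e'(t)\le2\|P(t)\|_\infty$ for all $s>0$. Thus $e'(t)\le0$. It follows that $\max\{M,\|u(t)\|_\infty\}$ is nonincreasing, which proves (b).

\vskip0.2cm
We close with the rigidity of \eqref{chan} mentioned in the introduction. Suppose that $u(t)$ lies in every $H^k$ and satisfies \eqref{chan} wherever $u\ne0$, for some real $\gamma$. For $M_0,\varepsilon>0$, apply Lemma \ref{parts} with $W(s)=(s-M_0)_+$ and $\psi=\max\{-1,\min\{F/\varepsilon,1\}\}$. We get
\[
\int_{\{\rho>M_0\}}\rho^2F\psi\le C\,\big|\{\rho>M_0,\ 0<|F|<\varepsilon\}\big| ,
\]
with $C$ independent of $\varepsilon$. As $\varepsilon\to0$, the left side tends to $\int_{\{\rho>M_0\}}\rho^2|F|$ and the right side tends to $0$. Since $M_0$ is arbitrary, $F(t,\cdot)\equiv0$.

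\begin{thebibliography}{99}
\bibitem{Chan} C. H. Chan. Smoothness criteria for Navier-Stokes equations in terms of regularity along the stream lines. \emph{Methods Appl. Anal.} 17 (2010), 81--103. arXiv:0711.5008.
\bibitem{CY} C. H. Chan and T. Yoneda. On possible isolated blow-up phenomena of the 3D-Navier-Stokes equation and a regularity criterion in terms of supercritical function space condition and smoothness condition along the streamlines. arXiv:1011.5863.
\bibitem{CF} P. Constantin and C. Fefferman. Direction of vorticity and the problem of global regularity for the Navier-Stokes equations. \emph{Indiana Univ. Math. J.} 42 (1993), 775--789.
\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol. Global well-posedness of slightly supercritical active scalar equations. \emph{Anal. PDE} 7 (2014), 43--72.
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak. $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness. \emph{Russian Math. Surveys} 58 (2003), 211--250.
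\bibitem{GKS} Z. Guo, P. Ku\v cera and Z. Skal\'ak. Regularity criteria for the Navier-Stokes equations in terms of the velocity direction and the flow of energy. \emph{Math. Methods Appl. Sci.} 45 (2022), 5321--5340.
\bibitem{Hopf} E. Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. \emph{Math. Nachr.} 4 (1951), 213--231.
\bibitem{Leray} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.
\bibitem{MS} S. Montgomery-Smith. Conditions implying regularity of the three dimensional Navier-Stokes equation. arXiv:math/0301207.
\bibitem{Oz} W. S. O\.za\'nski. On weak solutions to the Navier-Stokes inequality with internal singularities. arXiv:1709.00602.
\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski. \emph{The Three-Dimensional Navier-Stokes Equations}. Cambridge University Press, 2016.
\bibitem{Scheffer} V. Scheffer. A solution to the Navier-Stokes inequality with an internal singularity. \emph{Comm. Math. Phys.} 101 (1985), 47--85.
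\bibitem{TY} C. V. Tran and X. Yu. Regularity of Navier-Stokes flows with bounds for the velocity gradient along streamlines and an effective pressure. In \emph{Partial Differential Equations in Fluid Mechanics}, Cambridge University Press, 2018.
\bibitem{Vasseur} A. Vasseur. Regularity criterion for 3D Navier-Stokes equations in terms of the direction of the velocity. \emph{Appl. Math.} 54 (2009), 47--52.
\end{thebibliography}

\end{document}
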